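\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Fp}{\mathbb F_p}

\title{Realisability, Formality and Localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a differential graded algebra with graded-commutative cohomology ring. Huber proved that if $H^*A$ is coherent, then a finitely presented $H^*A$-module is realisable as soon as its localisations are. She proved a similar statement for the canonical Hochschild class of $A$. We determine how far these two local-global principles extend.

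Being a pure submodule of a cohomology module is a local property, without any finiteness assumption. It follows that realisability is local for pure-injective modules and for modules of type $\FP_3$ over arbitrary cohomology rings. It is not local for modules of type $\FP_2$, nor for arbitrary modules over Noetherian rings, and strict realisability is not local either. This answers questions of Huber.

The principle for the canonical class extends to $A_n$-formality for every finite $n$ and in every characteristic. It extends to formality in characteristic zero, and fails for formality in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the extent to which realisability can be tested one prime at a time. We first recall the notions involved and what is known about them.

Let $A$ be a differential graded (dg) algebra. A graded $H^*A$-module is \emph{strictly realisable} if it is isomorphic to $H^*M$ for a dg $A$-module $M$, and \emph{realisable} if it is a direct summand of such a module. Benson, Krause and Schwede \cite{BKS} showed that realisability is decided by a single obstruction. Over a field, the obstructions of all modules come from the \emph{canonical class} $\mu_A\in\HH^{3,-1}(H^*A)$, which is represented by the operation $m_3$ of the minimal $A_\infty$-model of $A$. The higher obstructions, which govern strict realisability, were studied further by Sagave \cite{Sa} and by Granja and Hollander \cite{GH}.

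Suppose that $H^*A$ is graded-commutative. Huber's main theorem \cite[Thm.\ 1.1]{H} says that if $H^*A$ is coherent and $X$ is finitely presented, then $X$ is realisable if and only if all its localisations $X_\p$ are. At the end of \cite[Ch.\ 11]{H} she asks whether this holds for arbitrary modules, how realisability behaves under direct limits, and whether strict realisability is local.

In Section \ref{sec:pure} we prove a principle which needs neither of her hypotheses. We call a module \emph{purely realisable} if it is a pure submodule of some $H^*M$.

\begin{thm}[Local-global principle]\label{A}
Let $A$ be a dg algebra with graded-commutative cohomology ring. An arbitrary graded $H^*A$-module $X$ is purely realisable if and only if all its localisations are. If $X$ is pure-injective or of type $\FP_3$, then $X$ is realisable if and only if all its localisations are.
\end{thm}

Finitely presented modules over coherent rings are of type $\FP_3$, so this contains Huber's theorem. One would like the last assertion to hold for all modules. In Section \ref{sec:failure} we show that the rings $H^0A$ which guarantee this are only those for which it is obvious.

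\begin{thm}\label{B}
The following conditions are equivalent for a commutative ring $S$. Here $A$ runs through the dg algebras with graded-commutative cohomology and $H^0A=S$.
\begin{itemize}
\item[(1)] $S$ is a finite product of local rings.
\item[(2)] Realisability is local for all modules, whenever $H^*A$ is finite and free over $S$.
\item[(3)] Realisability is local for all finitely presented modules, for every $A$.
\end{itemize}
If $S$ is Noetherian, they are also equivalent to:
\begin{itemize}
\item[(4)] Strict realisability is local for all finitely generated modules, whenever $H^*A$ is finite and free over $S$.
\end{itemize}
\end{thm}

The examples also show that $\FP_3$ cannot be replaced by $\FP_2$, and that a direct limit of realisable modules need not be realisable.

Huber's second principle \cite[Thm.\ 1.3]{H} says that $\mu_A$ vanishes if and only if the canonical classes of all localised dg algebras $A_\p$ do, provided that the enveloping algebra of $H^*A$ is Noetherian. For $3\le n\le\infty$, call $A$ \emph{$A_n$-formal} if it has a minimal model with $m_i=0$ for $3\le i\le n$. For $n=3$ this means $\mu_A=0$. For $n=\infty$ it means that $A$ is formal, and then every module is strictly realisable. In Section \ref{sec:higher} we prove

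\begin{thm}[Local-global principle]\label{C}
Let $A$ be a dg algebra over a field $k$. Assume that $H^*A$ is graded-commutative and coherent, and that its Hochschild homology modules are finitely presented. For every finite $n\ge3$, the dg algebra $A$ is $A_n$-formal if and only if all $A_\p$ are. If $k$ has characteristic zero, this also holds for $n=\infty$.
\end{thm}

Our hypothesis is weaker than Huber's. For $n>3$, the closest earlier results are those of Kaledin \cite{Ka}, Lunts \cite{Lu} and Emprin \cite{E1,E2} on descent and transmission of formality. They rest on Kaledin classes, which detect $A_n$-formality when $(n-2)!$ is invertible. In that range, and hence in characteristic zero, Theorem \ref{C} is within reach of their methods. The new point is that no condition on the characteristic is needed for finite $n$, although faithfully flat descent of formality can fail in characteristic two \cite[Prop.\ 3.21]{E2}. In Section \ref{sec:charp} we settle the remaining case.

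\begin{thm}\label{Dthm}
For every prime $p$ there is a dg algebra $A$ over $\Fp$, with finitely generated graded-commutative cohomology, such that all $A_\p$ are formal but $A$ is not.
\end{thm}

\subsection*{Organisation}
Section \ref{sec:graded} collects facts on localisation and purity. Sections \ref{sec:pure} and \ref{sec:failure} treat modules, and Sections \ref{sec:higher} and \ref{sec:charp} treat algebras. In each pair, the first section proves the principle and the second shows where it ends.

\subsection*{Notations and conventions}
Modules over graded rings are graded right modules, and differentials have degree $+1$. The derived category of $A$ is $\D(A)$. Prime and maximal ideals of graded rings are meant in the graded sense, and $X_\p$ is obtained by inverting the homogeneous elements outside $\p$. A module $X$ is \emph{of type $\FP_n$} if there is an exact sequence $F_n\to\dots\to F_0\to X\to0$ with all $F_i$ finitely generated and free.

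By $A_\p$ we denote any dg algebra admitting a zigzag $A\xleftarrow{\sim}\tilde A\to A_\p$ which induces $H^*A\to(H^*A)_\p$. Such a dg algebra exists by a theorem of Br\"uning and Huber \cite[Sect.\ 9.2]{H}; see also \cite{BCL}. By Lemma \ref{criterion}, the choice does not matter for us.

\section{Graded rings and pure submodules}\label{sec:graded}
In this section $R$ is a graded-commutative ring and $S=R^0$. We first observe that localisation at maximal ideals only involves $S$.

\begin{lem}\label{max}
If $\m$ is a maximal ideal of $R$, then $\n=\m\cap S$ is a maximal ideal of $S$, and $X_\m=X\otimes_SS_\n$ for all $R$-modules $X$. Every maximal ideal of $S$ arises in this way.
\end{lem}
\begin{proof}
The non-zero homogeneous elements of $R/\m$ are invertible. So $S/\n$ is a field, and every homogeneous element outside $\m$ divides an element of $S\setminus\n$. This gives the first assertion. If $\n\subset S$ is maximal, then $\n R$ is a proper graded ideal, and any maximal ideal containing it contracts to $\n$.
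\end{proof}

A monomorphism $X\to Y$ is \emph{pure} if every finite system of graded linear equations with constants in $X$ which is solvable in $Y$ is solvable in $X$. Equivalently, every map from a finitely presented module to $Y/X$ lifts to $Y$. Pure monomorphisms are preserved by composition, products and localisation. If $gf$ is a pure monomorphism, then so is $f$. A pure monomorphism splits if its source is \emph{pure-injective} (by definition), or if its cokernel is \emph{pure-projective}, that is, a summand of a direct sum of finitely presented modules. See \cite[Sect.\ 3]{CB} for background.

\begin{lem}\label{product}
The map $X\to\prod_\m X_\m$ is a pure monomorphism for every $R$-module $X$.
\end{lem}
\begin{proof}
It is injective by Lemma \ref{max}. A finite system of equations asks whether a given element lies in the image of an $S$-linear map $\bigoplus_iX^{d_i}\to\bigoplus_jX^{e_j}$. If the system is solvable in every $X_\m$, then the class of this element in the cokernel vanishes at every maximal ideal of $S$. Hence it is zero.
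\end{proof}

\section{Pure realisability and $\p$-localisation}\label{sec:pure}
Let $A$ be a dg algebra and $R=H^*A$. We recall a construction from \cite[Sect.\ 3]{BKS}, deduce the local-global principle, and then describe the purely realisable modules in terms of direct limits.

\subsection{Pure realisability is a local property}
Choose a free presentation $F_1\to F_0\to X\to0$, and let $K$ be the kernel of $F_1\to F_0$, a \emph{second syzygy} of $X$. The map $F_1\to F_0$ is the cohomology of a map $P_1\to P_0$ between direct sums of shifted copies of $A$. Its cone $B$ gives an exact sequence
\begin{equation}\label{eta}
0\to X\xrightarrow{\eta}H^*B\to K[1]\to0.
\end{equation}

\begin{lem}\label{universal}
Every map $X\to H^*M$ with $M\in\D(A)$ factors through $\eta$. Hence $X$ is realisable if and only if $\eta$ splits, and purely realisable if and only if $\eta$ is pure.
\end{lem}
\begin{proof}
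We have $\D(A)(P_i,M)=\Hom_R(F_i,H^*M)$. So $F_0\to X\to H^*M$ comes from a map $P_0\to M$ which vanishes on $P_1$, and this map extends to $B$. If a composite $g\eta$ is a split or a pure monomorphism, then so is $\eta$.
\end{proof}

\begin{thm}[Local-global principle]\label{pureLG}
Let $R=H^*A$ be graded-commutative. The following conditions are equivalent for every $R$-module $X$:
\begin{itemize}
\item[(1)] $X$ is purely realisable.
\item[(2)] $X_\p$ is purely realisable for all prime ideals $\p$.
\item[(3)] $X_\m$ is purely realisable for all maximal ideals $\m$.
\end{itemize}
Suppose that $X$ is pure-injective, or that it has a pure-projective second syzygy; the latter holds if $X$ is of type $\FP_3$. Then the word ``purely'' can be omitted in each condition.
\end{thm}
\begin{proof}
Localisations of (strictly) realisable modules are (strictly) realisable, with no finiteness assumption \cite[Lemma 11.3]{H}. As localisation preserves purity, (1) implies (2), and (2) trivially implies (3). Given pure monomorphisms $X_\m\to H^*M(\m)$, the composite
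$$X\to\prod_\m X_\m\to\prod_\m H^*M(\m)=H^*\Big(\prod_\m M(\m)\Big)$$
is pure by Lemma \ref{product}. So (3) implies (1).

Under the additional hypothesis, \eqref{eta} splits as soon as it is pure. Thus (1) implies that $X$ is realisable, and then so are all $X_\p$. If $X$ is of type $\FP_3$, we can take $K=\Coker(F_3\to F_2)$, which is finitely presented.
\end{proof}

\subsection{Direct limits}

\begin{prop}\label{limits}
A direct limit of purely realisable modules is purely realisable. If $R$ is coherent, then every purely realisable module is a direct limit of finitely presented strictly realisable modules.
\end{prop}
\begin{proof}
Let $X=\varinjlim X_i$ with $X_i$ purely realisable. Use the functorial presentations in which $F_0$ is free on the homogeneous elements of the module, and $F_1$ is free on those of the first syzygy. Then $K=\varinjlim K_i$. A map from a finitely presented module to $K[1]$ factors through some $K_i[1]$, and by Lemma \ref{universal} it lifts from there to $H^*B_i$. The map of presentations extends to a map of triangles, which gives a map $H^*B_i\to H^*B$ over $K_i[1]\to K[1]$. Hence \eqref{eta} is pure.

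Now let $R$ be coherent and let $X\subseteq H^*M$ be pure. By Lenzing's criterion \cite[Sect.\ 4.1]{CB}, it suffices to show that each map $f\colon Y\to X$ with $Y$ finitely presented factors through a finitely presented strictly realisable module. Form $\eta_Y\colon Y\to H^*B_Y$ from a finite presentation. By coherence, $H^*B_Y$ and $\Coker\eta_Y$ are finitely presented. Extend $f$ to $g\colon H^*B_Y\to H^*M$. The induced map $\Coker\eta_Y\to H^*M/X$ lifts to $H^*M$. Subtracting this lift from $g$, we obtain an extension of $f$ with values in $X$.
\end{proof}

\section{Failure of the local-global principle}\label{sec:failure}
We construct two small dg algebras over a commutative ring $S$ for which realisability amounts to a splitting problem over $S$. As in \cite{BKS}, non-realisable modules are detected by triple Massey products. First we determine when splitting is a local property.

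\subsection{Locally split epimorphisms}

\begin{lem}\label{split}
If $S$ is not a finite product of local rings, then there is an epimorphism $\pi\colon E\to K$ of $S$-modules which splits at every prime but does not split.
\end{lem}
\begin{proof}
Assume that every locally split short exact sequence splits. Let $t\in S$ and $T=1+tS$. A maximal ideal avoids $t$ or $T$, so the map $S\to T^{-1}S\oplus S[t^{-1}]$ has a retraction at every prime. Hence it has a retraction $(\rho_1,\rho_2)$. Put $\alpha=\rho_1(1)$. Then $1-\alpha=\rho_2(1)\in tS$, so $\alpha\in T$. Now $\alpha$ is divisible by every element of $T$, in particular by $1-t$ and by $\alpha^2$. Write $\alpha=\alpha^2\gamma$. Then $e=\alpha\gamma$ is an idempotent with
$$e\in(1-t)S\quad\text{and}\quad1-e=(1-e)(1-\alpha)\in tS.$$

Let $\n$ be maximal and $s\notin\n$. Choosing $t\in\n$ with $1-t\in sS$, we find an idempotent in $sS\setminus\n$. This idempotent becomes $1$ in $S_\n$, and it becomes $0$ at every maximal ideal containing $s$. It follows that $S\to S_\n$ is surjective, and that $S_\n$ vanishes at all other maximal ideals. So $S\to S_\n$ is locally split, hence split, and $S_\n=e_\n S$ for an idempotent $e_\n\notin\n$. The $e_\n$ are pairwise orthogonal, and finitely many of them generate the unit ideal. Thus $S$ is a finite product of local rings.
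\end{proof}

\subsection{Two dg algebras}
Let $A$ be the dg $S$-algebra with basis $1,a,b,u,v,c,w$ in degrees $0,1,2,2,3,4,6$, where
$$ab=v,\qquad uc=w,\qquad du=v.$$
All other products of basis elements of positive degree vanish, and the other basis elements are cocycles. Then $H^*A$ has basis $1,a,b,c,w$, and its positive part has square zero. In particular it is graded-commutative, and its primes correspond to those of $S$.

\begin{lem}\label{operator}
Let $X$ be an $H^*A$-module concentrated in even degrees, with $Xb=0$.
\begin{itemize}
\item[(1)] If $X$ is realisable, there is an $S$-linear map $\phi\colon X\to X$ of degree $2$ with $\phi(x)c=xw$ for all $x$.
\item[(2)] If $X$ is strictly realisable, then $\phi$ can be chosen with $\phi^2=0$.
\item[(3)] If there is a map $\phi$ as in {\rm(1)} with $\phi^2=0$ and $\phi(Xc)=0$, then $X$ is strictly realisable.
\end{itemize}
\end{lem}
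\begin{proof}
(1) Let $X\subseteq H^*M$ have a retraction $\rho$. Represent $x\in X$ by a cocycle $\tilde x$. Since $xa=0$, there is $y$ with $dy=\tilde xa$. Then $z=\tilde xu-yb$ is a cocycle, and we put $\phi(x)=\rho[z]$. Another choice of $y$ changes $[z]$ by an element of $(H^*M)b$, which $\rho$ kills. Replacing $(\tilde x,y)$ by $(\tilde x+de,y+ea)$ changes $z$ by $d(eu)$. So $\phi$ is well defined and $S$-linear. From $zc=\tilde xw$ we get $\phi(x)c=xw$.

(2) If $X=H^*M$, then $z$ represents $\phi(x)$. As $za=0$, we have $\phi^2(x)=[zu]=0$.

(3) Give $X$ the zero differential. Let $a,b,v$ act as zero, $u$ as $\phi$, and $c,w$ as before. The hypotheses imply $\phi(xw)=0=\phi(x)w$, so all relations of $A$ are respected.
\end{proof}

For an epimorphism $\pi\colon E\to K$ of $S$-modules with kernel $N$, let
$$A'=S\oplus Sa\oplus K\oplus E\oplus aK,$$
with summands in degrees $0,2,4,5,6$. Here $aK$ is a copy of $K$. The only non-zero products in positive degrees are $a\cdot x=x\cdot a=ax$ for $x\in K$. The differential is $de=a\pi(e)$ on $E$ and zero elsewhere. Then $R'=H^*A'$ equals $S\oplus Sa\oplus K\oplus N$, and again the positive part has square zero.

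\begin{lem}\label{cyclic}
If $R'/aR'$ is realisable, then $\pi$ splits. If $\pi_\p$ splits, then there is a morphism of dg algebras $A'\otimes_SS_\p\to R'_\p$ which induces the identity in cohomology.
\end{lem}
\begin{proof}
Let $X=R'/aR'\subseteq H^*M$ have a retraction $\rho$. Represent $1\in X$ by $\tilde x$, and choose $y$ with $dy=\tilde xa$. Then $e\mapsto\rho[\tilde xe-y\pi(e)]$ is an $S$-linear map $E\to X^5=N$ which is the identity on $N$. So $\pi$ splits. For the second claim, write $E_\p=N_\p\oplus K'$ and factor out the acyclic dg ideal $K'\oplus aK_\p$.
\end{proof}

\subsection{The counterexamples}

\begin{thm}\label{counter}
Let $S$ be a commutative ring which is not a finite product of local rings, and let $\pi$ be as in Lemma \ref{split}. There exist the following modules, all of whose localisations are strictly realisable:
\begin{itemize}
\item[(1)] an $H^*A$-module which is not realisable;
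\item[(2)] a finitely presented $H^*A'$-module which is not realisable;
\item[(3)] if $S$ is Noetherian, a finitely generated $H^*A$-module which is not strictly realisable.
\end{itemize}
\end{thm}
\begin{proof}
(1) Let $X(\pi)$ consist of $K,E,K$ in degrees $0,2,6$. Let $c$ act from degree $2$ to degree $6$ as $\pi$, let $w$ act from degree $0$ to degree $6$ as the identity, and let $a,b$ act as zero. A map $\phi$ as in Lemma \ref{operator}(1) gives a section of $\pi$, so $X(\pi)$ is not realisable. A section of $\pi_\p$, extended by zero, satisfies Lemma \ref{operator}(3) for $X(\pi)_\p$.

(2) Take $R'/aR'$. By Lemma \ref{cyclic} it is not realisable, while every $R'_\p$-module is a dg $A'$-module with zero differential.

(3) Some prime $\mathfrak q$ lies in two distinct maximal ideals $\n_1,\n_2$. Otherwise we could group the finitely many minimal primes by the maximal ideal containing them. This would partition the spectrum into finitely many closed sets with one closed point each, contrary to the assumption. Choose $t\in\n_1$ with $1-t\in\n_2$, and put
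$$X^0=X^2=X^4=S,\qquad X^6=S/(t),\qquad X^8=S/(1-t).$$
Let $c$ act on $X^2$ and $X^4$, and $w$ on $X^0$ and $X^2$, by the canonical projections. All other actions of $a,b,c,w$ are zero.

If $X$ were strictly realisable, then $\phi$ would act on $X^0$ and $X^2$ by scalars $\lambda$ and $\mu$ with
$$\lambda\equiv1\bmod t,\qquad\mu\equiv1\bmod(1-t),\qquad\lambda\mu=0.$$
This is impossible, because neither scalar lies in $\mathfrak q$. In $S_\p$, however, $t$ or $1-t$ is a unit. So $(\lambda,\mu)=(0,1)$ or $(1,0)$ is a solution, and Lemma \ref{operator}(3) applies with $\phi=0$ in the other degrees.
\end{proof}

This proves that each of the conditions (2)--(4) in Theorem \ref{B} implies (1). Conversely, if $H^0A$ is a finite product of local rings, then by Lemma \ref{max} every module is a finite direct sum of some of its localisations. So (1) implies (2)--(4).

\begin{exm}
Let $k$ be a field.

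(1) Let $S=k[t]$. The sum map $\pi\colon S[\frac1t]\oplus S[\frac1{1-t}]\to S[\frac1{t(1-t)}]$ splits locally, and there is no non-zero map in the other direction. So the principle fails for a countably generated module $X(\pi)$ over a finitely generated $k$-algebra of dimension one. By Theorem \ref{pureLG} and Proposition \ref{limits}, this non-realisable module is a direct limit of finitely generated strictly realisable modules.

(2) Let $S\subset k^{\mathbb N}$ be the ring of eventually constant sequences. It is von Neumann regular, so it is coherent and its local rings are fields. Put $E=S+S\cdot(1,0,1,0,\dots)$ and $K=E/S$. The sequences of finite support annihilate $K$, but no non-zero element of $E$. So $\pi\colon E\to K$ splits locally and does not split.

Now $X(\pi)$ is finitely generated and $H^*A$ is coherent. Hence ``finitely presented'' cannot be weakened to ``finitely generated'' in Huber's theorem. Moreover, the annihilator $Sa\oplus K\oplus N$ of $a$ in $R'$ is finitely generated, so $R'/aR'$ is of type $\FP_2$. Hence the condition $\FP_3$ in Theorem \ref{A} is optimal.
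\end{exm}

\section{Localising the higher obstructions}\label{sec:higher}
In this section $A$ is a dg algebra over a field $k$, the ring $R=H^*A$ is graded-commutative, and $S=R^0$. If $m_3=\dots=m_{n-1}=0$, the Hochschild class of $m_n$ may depend on the chosen minimal model. So it is not enough to localise this class; we have to localise its indeterminacy too. We do this by means of twisting cochains, on whose values $S$ acts.

\subsection{Twisting cochains}
We refer to \cite{Ke,LH} for $A_\infty$-algebras. A minimal model of $A$ is a codifferential $b=b_2+b_3+\cdots$ on the tensor coalgebra $BR=\bigoplus_{i\ge1}R[1]^{\otimes i}$. Here $b_i$ corresponds to $m_i$ and shortens tensors by $i-1$. An \emph{isotopy} is a coalgebra automorphism $\Phi$ whose linear part is the identity. The minimal models of $A$ are the conjugates $\Phi b\Phi^{-1}$.

For a map of graded algebras $R\to Q$, let $\C(R,b;Q)=\Hom^*_k(BR,Q)$ be the convolution algebra, with differential $\partial f=-(-1)^{|f|}fb$. It is a \emph{complete} dg algebra. By this we mean a non-unital dg algebra $\C=\prod_{i\ge1}\C_i$ whose multiplication adds the \emph{arities} $i$, and such that $\partial\C_{\ge i}\subseteq\C_{\ge i+1}$. For $\tau\in\C$ of degree one we put
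$$F(\tau)=\partial\tau+\tau^2.$$
We call $\tau_1$ the \emph{leading term} of $\tau$, and we say that $\tau$ is \emph{$n$-twisting} if $F(\tau)_i=0$ for $i\le n$. If $\iota\in\C_1$ is $2$-twisting, then the lowest component of $\partial+[\iota,-]$ is a differential $\delta\colon\C_i\to\C_{i+1}$.

In $\C(R,b;Q)$ we take for $\iota$ the desuspension $R[1]\to R$ followed by $R\to Q$. Then $\delta$ is the Hochschild differential, up to the usual signs. So its cohomology in arity $i\ge2$ is $\HH^{i,*}(R,Q)$.

For $Q=R$, the map $\Phi\mapsto\iota\Phi$ is a bijection from the isotopies to the elements of degree one with leading term $\iota$. Since $\iota b_2+\iota^2=0$, we have
\begin{equation}\label{curv}
F(\iota\Phi)=\iota\,(\Phi b\Phi^{-1}-b_2)\,\Phi.
\end{equation}
Hence $A$ is $A_n$-formal if and only if $\C(R,b;R)$ contains an $n$-twisting element with leading term $\iota$.

The next lemma is a gauge argument of the kind introduced in \cite{GM}.

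\begin{lem}\label{lift}
Let $\theta\colon\C\to\C'$ be a morphism of complete dg algebras with $\theta(\C_{\ge i})\subseteq\C'_{\ge i}$. Let $\iota\in\C_1$ be $2$-twisting and $\iota'=(\theta\iota)_1$. Assume that the induced maps $\bar\theta\colon\C_i\to\C'_i$ give isomorphisms on $\delta$-cohomology for $i\ge2$. Let $3\le n\le\infty$. If $\C'$ has an $n$-twisting element with leading term $\iota'$, then $\C$ has one with leading term $\iota$.
\end{lem}
\begin{proof}
Suppose that $2\le j<n$, that $\tau\in\C$ is $j$-twisting with leading term $\iota$, and that $\tau'\in\C'$ is $n$-twisting with $\tau'-\theta\tau\in\C'_{\ge j}$. For $j=2$ we can take $\tau=\iota$. We show how to pass from $j$ to $j+1$.

Put $c=F(\tau)_{j+1}$ and $e=(\tau'-\theta\tau)_j$. The identity $\partial F(\tau)+[\tau,F(\tau)]=0$ gives $\delta c=0$, and $F(\tau')_{j+1}=0$ gives $\bar\theta c+\delta e=0$. By injectivity, $c=-\delta x$ for some $x\in\C_j$ of degree one. By surjectivity we can change $x$ by a cocycle so that $e-\bar\theta x=\delta g$, with $g\in\C'_{j-1}$ of degree zero.

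The element $h=1+g$ is invertible after adjoining a unit to $\C'$. Replace $\tau$ by $\tau+x$, which is $(j+1)$-twisting. Replace $\tau'$ by $h\tau'h^{-1}-(\partial h)h^{-1}$. This conjugates $F(\tau')$ by $h$, and changes $\tau'$ by $-\delta g$ modulo $\C'_{\ge j+1}$. The step is complete. For $n=\infty$, the elements $\tau$ converge.
\end{proof}

\subsection{Localisation of Hochschild cohomology}
We write $R^e=R^{\mathrm{op}}\otimes_kR$ and $\HH_i(R)=\Tor_i^{R^e}(R,R)$, and we denote the bar resolution by $\mathbb B(R)$.

\begin{lem}\label{criterion}
Let $3\le n\le\infty$. Then $A_\p$ is $A_n$-formal if and only if $\C(R,b;R_\p)$ contains an $n$-twisting element with leading term $\iota$.
\end{lem}
\begin{proof}
Let $b'$ be a minimal model of $A_\p$. The zigzag from $A$ to $A_\p$ gives a dg coalgebra morphism $(BR,b)\to(BR_\p,b')$ with linear part $R\to R_\p$. Composition with it is a morphism
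$$\theta\colon\C(R_\p,b';R_\p)\to\C(R,b;R_\p),$$
which preserves $n$-twisting elements. On $\delta$-cohomology it induces the restriction map $\HH^{i,*}(R_\p,R_\p)\to\HH^{i,*}(R,R_\p)$. This is bijective, since $R_\p\otimes_R\mathbb B(R)\otimes_RR_\p\to\mathbb B(R_\p)$ is a map between projective bimodule resolutions of $R_\p$ \cite[Lemma 12.3]{H}. Now apply Lemma \ref{lift}.
\end{proof}

\begin{lem}\label{HHloc}
Assume that $R$ is coherent and that each $\HH_i(R)$ is a finitely presented $R$-module. For $\m$ maximal and $\n=\m\cap S$, the map
$$\HH^{i,*}(R,R)\otimes_SS_\n\to\HH^{i,*}(R,R_\m)$$
is bijective.
\end{lem}
\begin{proof}
The complex $P=\mathbb B(R)\otimes_{R^e}R$ consists of free $R$-modules and has homology $\HH_i(R)$. For an $R$-module $Q$, viewed as a symmetric bimodule, the Hochschild complex is $\Hom_R^*(P,Q)$. By the hypotheses, $P$ has a resolution by finitely generated free modules, and it is homotopy equivalent to this resolution. For a finitely generated free module $P'$, the functor $\Hom_R^*(P',-)$ commutes with $-\otimes_SS_\n$. The claim follows from Lemma \ref{max}.
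\end{proof}

These hypotheses hold if $R^e$ is Noetherian. They also hold for $R=\overline{\mathbb Q}[t]$ over $k=\mathbb Q$, where $R^e$ is not Noetherian.

\subsection{Local-global principle for $A_n$-formality}

\begin{thm}[Local-global principle]\label{formalLG}
Assume that $R=H^*A$ is graded-commutative and coherent, and that each $\HH_i(R)$ is finitely presented. Let $n\ge3$ be finite, or let $n=\infty$ and $\operatorname{char}k=0$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $A$ is $A_n$-formal.
\item[(2)] $A_\p$ is $A_n$-formal for all prime ideals $\p$.
\item[(3)] $A_\m$ is $A_n$-formal for all maximal ideals $\m$.
\end{itemize}
\end{thm}
\begin{proof}
Composing a twisting element with $R\to R_\p$, we see from Lemma \ref{criterion} that (1) implies (2). It remains to show that (3) implies (1). In characteristic zero, a dg algebra which is $A_n$-formal for all finite $n$ is formal \cite[Prop.\ 5.8]{Lu}. So let $n$ be finite. By induction we may assume that $b=b_2+b_n+b_{n+1}+\cdots$.

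Put $\C=\C(R,b;R)$ and $c=-\iota b_n\in\C_n$. For $\tau$ with leading term $\iota$, put $F^0(\tau)=\tau b_2+\tau^2$. Then $\tau$ is $n$-twisting if and only if
\begin{equation}\label{system}
F^0(\tau)_i=0\quad\text{for }i<n,\qquad F^0(\tau)_n=c.
\end{equation}
Let $D\subseteq\C_n$ be the set of values $F^0(\tau)_n$, where $\tau$ has leading term $\iota$ and satisfies the first of these conditions. We have to show that $c\in D$.

\emph{Step 1: $D$ is an additive subgroup.} Let $G$ be the group of isotopies $\Phi$ such that $\Delta(\Phi)=\Phi b_2\Phi^{-1}-b_2$ shortens tensors by at least $n-1$. By \eqref{curv}, applied to $b_2$, the set $D$ is the image of the map $G\to\C_n$, $\Phi\mapsto(\iota\Delta(\Phi))_n$. We have
$$\Delta(\Psi\Phi)=\Psi\Delta(\Phi)\Psi^{-1}+\Delta(\Psi),$$
and conjugation by $\Psi$ does not change the part of $\Delta(\Phi)$ which shortens by exactly $n-1$. So this map is a homomorphism.

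\emph{Step 2: $s^{n-2}D\subseteq D$ for $s\in S$.} Let $S$ act on the values of cochains. As $S$ is central in $R$, this makes $\C$ a dg $S$-algebra, although the cochains themselves are only $k$-linear. We rescale as in the deformation to the normal cone \cite{Ka,Lu}, setting $\tau^{(s)}=\sum_is^{i-1}\tau_i$. Then
\begin{equation}\label{scale}
F^0(\tau^{(s)})_i=s^{i-2}F^0(\tau)_i\quad\text{for }i\ge2,
\end{equation}
which proves the claim.

\emph{Step 3: for each maximal ideal $\n$ of $S$ there is $s\notin\n$ with $s^{n-2}c\in D$.} Choose $\m$ as in Lemma \ref{max}. By Lemma \ref{HHloc}, the morphism
$$\prod_i(\C_i\otimes_SS_\n)\to\C(R,b;R_\m)$$
satisfies the hypothesis of Lemma \ref{lift}. So (3) and Lemma \ref{criterion} give a solution $\tau$ of \eqref{system} with $\tau_i\in\C_i\otimes_SS_\n$. We may take $\tau_i=0$ for $i\ge n$. For a suitable $s_1\notin\n$, the element $\tau^{(s_1)}$ is the image of some $\sigma\in\C$ with leading term $\iota$. By \eqref{scale}, the elements $F^0(\sigma)_i$ for $3\le i<n$ and $F^0(\sigma)_n-s_1^{n-2}c$ vanish at $\n$. So they are killed by some $s_2\notin\n$. Also $F^0(\sigma)_2=0$. Now $\sigma^{(s_2)}$ shows that $(s_1s_2)^{n-2}c\in D$.

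\emph{Step 4.} Let $S'\subseteq S$ be the additive subgroup generated by the $(n-2)$-th powers. It is a subring, and $S$ is integral over it. By Steps 1 and 2, $J=\{s\in S'\mid sc\in D\}$ is an ideal of $S'$. If it were proper, it would be contained in a maximal ideal of $S$, by lying over. This contradicts Step 3. Hence $1\in J$.
\end{proof}

\begin{Rem}
At the end of \cite[Ch.\ 12]{H}, Huber asks for weaker finiteness assumptions in the case $n=3$. They cannot be omitted altogether. Let $A'$ be the dg algebra of Theorem \ref{counter} for $S=k[t]$. All its localisations are formal by Lemma \ref{cyclic}. But it has a non-realisable module, so $\mu_{A'}\ne0$ by \cite[Thm.\ 6.2]{BKS}.
\end{Rem}

\section{Formality in positive characteristic}\label{sec:charp}
Let $S=\Fp[t]$. We first find a difference equation which is solvable over each $S_\p$ but not over $S$. Then we construct a dg algebra whose formality is governed by this equation. The idea of encoding non-commutative problems in the Koszul dual of a commutative algebra with cube-zero radical is familiar from the work of Anick and Gulliksen \cite{AG}. Our use of a parameter of infinite order was suggested by the examples of Gasharov and Peeva \cite{GP}.

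\subsection{A difference equation}
For a power series $f$ in $z$ we put
$$f^\sigma(z)=f(tz)\qquad\text{and}\qquad L(f)=f^p+tf-f^\sigma.$$

\begin{lem}\label{difference}
There is $c\in zS[[z]]$ such that $L(f)=c$ has a solution in $zS_\p[[z]]$ for every prime $\p$, but no solution in $zS[[z]]$.
\end{lem}
\begin{proof}
The polynomials $P_r=t^{p^r}-t$ with $r\ge1$ are square-free, and every monic irreducible $q\in S$ divides one of them. Let $a_r$ denote the coefficient of $z^{p^r}$ in $f$. The corresponding coefficient of $L(f)$ is $0$ for $r=0$, and $a_{r-1}^p-P_ra_r$ for $r\ge1$.

Put $a_{q,0}=1$ for $q=t$, and $a_{q,0}=0$ otherwise. Given the elements $a_{q,r-1}\in S_{(q)}$, choose $c_r\in S$ with $c_r\equiv a_{q,r-1}^p$ modulo $q$ for all $q$ dividing $P_r$. Then
$$a_{q,r}=(a_{q,r-1}^p-c_r)/P_r$$
lies in $S_{(q)}$ for every $q$. For $c=\sum_{r\ge1}c_rz^{p^r}$, the series $\sum_ra_{q,r}z^{p^r}$ is a solution over $S_{(q)}$, and hence also over the field of fractions.

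Suppose that $f$ is a solution over $S$, and fix $q$. The differences $d_r=a_r-a_{q,r}$ satisfy $d_{r-1}^p=P_rd_r$. If $d_0$ were a unit in $S_{(q)}$, then all $d_r$ and all $P_r$ would be units, which is false. So $a_0\equiv a_{q,0}$ modulo $q$ for all $q$. Thus $a_0$ is non-zero and has infinitely many prime divisors, a contradiction.
\end{proof}

\subsection{Construction of a dg algebra}
Let $c\in zS[[z]]$ be arbitrary. Let $T$ be the free graded $S$-algebra, completed in each degree with respect to word length, on the generators
$$z_1,z_2;\qquad x,y;\qquad s_0,\dots,s_{p-1},u;\qquad v,n_0,\dots,n_p.$$
The four groups have degrees $0$, $-4$, $-6$ and $-10$. Write $\zeta_i=[z_i,-]$. The \emph{relations} are the elements
\begin{equation}\label{rel1}
[z_1,z_2],\quad[z_2,x],\quad[z_2,y],\quad[z_1,v],\quad[z_1+z_2,s_i],\quad[z_1+tz_2,u],
\end{equation}
together with $r_i(c)=q_i(c)-[z_1,n_i]$ for $0\le i\le p$, where
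\begin{align*}
q_0(c)&=[u-s_0-ts_{p-1},x]-c(\zeta_2)[s_{p-1},y],\\
q_i(c)&=[s_{i-1},y]-[s_i,x]\qquad(0<i<p),\\
q_p(c)&=[u-s_{p-1},y].
\end{align*}
Their quadratic parts are linearly independent and do not depend on $c$. For each relation $w$, adjoin to $T$ a free generator $\rho_w$ with $d\rho_w=w$. Let $\Omega(c)$ be the resulting completed dg algebra.

This is the $S$-linear dual of the bar construction of an augmented minimal $A_\infty$-algebra $R=S\oplus V\oplus W$ over $S$. The module $V$ has a basis element of degree $1-|g|$ for each generator $g$ of $T$, and $W$ has one of degree $2-|w|$ for each relation $w$. The only non-zero operations on $V\oplus W$ are maps $V^{\otimes i}\to W$, given by the coefficients of the words of length $i$ in the relations. Let $A(c)$ be the quasi-isomorphic augmented dg $S$-algebra obtained by applying the cobar construction to the bar construction.

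The ring $H^*A(c)=R$ does not depend on $c$ and is finite and free over $S$. It is graded-commutative, because $V$ is odd and the quadratic parts of the relations are sums of commutators. Its primes correspond to those of $S$, and we can take $A(c)_\p=A(c)\otimes_SS_\p$. The dg algebra $A(0)$ is formal, since its relations are quadratic.

We also need a representation. Let $Z=S[[z]]$, and let $Z[X,Y]_j$ denote the forms of degree $j$ in two commuting variables. Place
$$M_0=S,\qquad M_1=Z[X,Y]_1,\qquad M_2=Z\oplus Z[X,Y]_p$$
in degrees $0$, $-4$ and $-10$. The generators of $T$ act $S$-linearly on $M=M_0\oplus M_1\oplus M_2$ as follows, all other components being zero:
\begin{itemize}
\item $z_i$ is multiplication by $z$ on $M_i$;
\item $x,y,v$ send $1\in M_0$ to $X\in M_1$, $Y\in M_1$ and $1\in M_2$;
\item $s_i\colon M_1\to M_2$ is multiplication by $X^{p-1-i}Y^i$;
\item $u(gX+hY)=g^\sigma\,(X^p+tXY^{p-1}+cY^p)+h^\sigma\,Y^p$ for $g,h\in Z$.
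\end{itemize}
The action extends to $T$ by $z$-adic convergence, and all relations act as zero. Letting each $\rho_w$ act as zero, we make $M$ a left module over $H^*\Omega(c)$.

\begin{lem}\label{sufficient}
If $L(f)=c$ for some $f\in zS_\p[[z]]$, then $A(c)_\p$ is formal.
\end{lem}
\begin{proof}
We carry out all constructions over $S_\p$. Let $\Lambda$ be the quotient of $T$ by the closed ideal generated by \eqref{rel1}. The derivations $\zeta_1,\zeta_2$ commute on $\Lambda$. We define a continuous homomorphism $\phi\colon T\to\Lambda$. It fixes $z_1,z_2,y,u,v$, and
$$\phi(x)=x+f(\zeta_1)y,\qquad\phi(s_i)=\sum_j\binom{p-1-i}{j}f(\zeta_2)^js_{i+j}.$$
The values $\phi(n_i)$ will be chosen below. In any case $\phi$ kills the relations \eqref{rel1}.

Let $e'\in\{x,y\}$, and let $(e,\lambda)$ be $(s_i,1)$ or $(u,t)$. Since $\zeta_2$ kills $e'$ and $\zeta_1+\lambda\zeta_2$ kills $e$, we have for $g,h\in Z$
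\begin{equation}\label{bracket}
[g(\zeta_2)e,h(\zeta_1)e']=g(\zeta_2)h(\zeta_1+\lambda\zeta_2)[e,e']\equiv g(\zeta_2)h(\lambda\zeta_2)[e,e'].
\end{equation}
The congruence is modulo $\zeta_1\Lambda_{\ge2}$, where the index refers to word length.

Let $N$ be the free $Z$-module on the symbols $e\otimes e'$. Map it to $\Lambda$ by $g\cdot e\otimes e'\mapsto g(\zeta_2)[e,e']$, and map it $Z$-linearly to $M_2$ by $e\otimes e'\mapsto ee'(1)$. The formulas for the $q_j(c)$ define elements of $N$, and these form a basis of the kernel of $N\to M_2$. Indeed, $q_0(c)$ and $q_p(c)$ eliminate $u\otimes x$ and $u\otimes y$, and the others identify the symbols which give equal monomials.

By \eqref{bracket}, $\phi(q_i(0))$ is congruent to the image of an explicit element $q_i'\in N$. The image of $q_i'$ in $M_2$ is found by evaluating $q_i(0)$ with $x$ replaced by $X+fY$ and each $s_j$ replaced by $(X+fY)^{p-1-j}Y^j$. For $i>0$ this gives zero. For $i=0$ it gives
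$$u(X+fY)-(X+fY)^p-t(X+fY)Y^{p-1}=(c-L(f))Y^p=0.$$
So $q_i'=\sum_jg_{ij}q_j(c)$ with $g_{ij}\in Z$, and reduction modulo $z$ shows that $g_{ij}(0)=\delta_{ij}$. Hence
$$\phi(q_i(0))=\sum_jg_{ij}(\zeta_2)q_j(c)+\zeta_1l_i\quad\text{with }l_i\in\Lambda_{\ge2}\text{ of degree }-10.$$
Put $\phi(n_i)=\sum_jg_{ij}(\zeta_2)n_j+l_i$. Then $\phi(r_i(0))=\sum_jg_{ij}(\zeta_2)r_j(c)$.

Lift $\phi$ to an endomorphism of $T$ whose linear part is the identity. For each relation $w$ of $\Omega(0)$, the element $\phi(w)$ is a convergent sum of two-sided multiples of relations of $\Omega(c)$. Replacing each relation in this sum by the corresponding generator defines $\phi(\rho_w)$, with $d\phi(\rho_w)=\phi(w)$. Its linear part is $\rho_w$, because the quadratic parts of the relations are independent. So $\phi\colon\Omega(0)\to\Omega(c)$ is an isomorphism of dg algebras whose linear part is the identity. Its dual is an $A_\infty$-isomorphism between the minimal model of $A(c)_\p$ over $S_\p$ and the graded algebra $R_\p$.
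\end{proof}

\begin{lem}\label{necessary}
If $A(c)$ is formal as a dg algebra over $\Fp$, then $L(f)=c$ for some $f\in zS[[z]]$.
\end{lem}
\begin{proof}
\emph{Step 1: an isomorphism of endomorphism rings.} The bar resolution over $S$ identifies $H^*\Omega(c)$ with the graded endomorphism ring of the augmentation module $S$ in $\D(A(c))$. (Conventions which give the opposite ring work equally well.) The constant term of a class is the map which it induces on the cohomology of $S$. If this is zero, the cohomology of the cone is an extension of shifted copies of $S$, and the linear term of the class describes the action of $V\oplus W$ on this extension.

Any dg $A(c)$-module with cohomology $S$ in degree zero is isomorphic to the augmentation module. Indeed, $S$-linear homotopy transfer makes $S$ a strictly unital minimal $A_\infty$-module. Its operations $S\otimes(V\oplus W)^{\otimes i}\to S$ have degree $1-i$, so they vanish because $V\oplus W$ lies in positive degrees.

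Formality gives an exact equivalence $\D(A(0))\simeq\D(A(c))$ which preserves cohomology as an $R$-module. We thus obtain an isomorphism of graded rings
$$\psi\colon H^*\Omega(0)\to H^*\Omega(c).$$
The class $\psi(t)$ has constant term $t$, and $\psi(g)\equiv g$ modulo words of length at least two for each generator $g$ of $T$. We write $\tilde t$ and $\tilde g$ for the operators by which these classes act on $M$.

\emph{Step 2: the shape of the operators.} An element of degree zero acts on $M_0$ by its constant term, and on each of $M_1,M_2$ by a scalar in the domain $Z$. The forms $\tilde X=\tilde x(1)$ and $\tilde Y=\tilde y(1)$ are congruent to $X$ and $Y$ modulo $z$. The component of $\tilde v(1)$ in the summand $Z$ of $M_2$ is a unit. As $\tilde t$ commutes with $\tilde x$ and $\tilde v$, it equals $t$. Hence the operators $\tilde g$ satisfy the relations of $\Omega(0)$.

The relations $[z_2,x]$ and $[z_1,v]$ show that $\tilde z_i$ is non-zero only on $M_i$. There it is a scalar $\varphi_i\equiv z\bmod z^2$. In particular $[\tilde z_1,\tilde n_i]=0$ for all $i$.

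An element of degree $-6$ acts as $g+\beta u$, with $g\in Z[X,Y]_{p-1}$ and $\beta\in Z$. This expression is unique, since $g$ commutes with $z$ whereas $uz=tzu$. Write $\tilde s_i=g_i+\beta_iu$, where $g_i\ne0$. The relation $\varphi_2\tilde s_i=\tilde s_i\varphi_1$ gives $\varphi_1=\varphi_2$ and $\beta_i(\varphi_1-\varphi_1^\sigma)=0$. So $\beta_i=0$. Similarly, $t\varphi_2\tilde u=\tilde u\varphi_1$ gives $\tilde u=\beta u$, and here $\beta\equiv1\bmod z$.

\emph{Step 3: the equation.} The relations $r_i(0)$ for $0<i<p$ now read $g_{i-1}\tilde Y=g_i\tilde X$. So $g_0\tilde Y^{p-1}=g_{p-1}\tilde X^{p-1}$. As $Z[X,Y]=Z[\tilde X,\tilde Y]$, we get $g_0=\gamma\tilde X^{p-1}$ and $g_{p-1}=\gamma\tilde Y^{p-1}$ for some $\gamma\in Z$. The relations $r_p(0)$ and $r_0(0)$ become
$$\beta u(\tilde Y)=\gamma\tilde Y^p,\qquad\beta u(\tilde X)=\gamma(\tilde X^p+t\tilde X\tilde Y^{p-1}).$$
The form $\tilde Y^p$ has no term $XY^{p-1}$. So the first equation forces $\tilde Y=\alpha Y$, with a unit $\alpha$ satisfying $\beta\alpha^\sigma=\gamma\alpha^p$. Write $\tilde X=\alpha(\varepsilon X+fY)$, where $\varepsilon\equiv1$ and $f\equiv0$ modulo $z$. The second equation becomes
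$$\varepsilon^\sigma(X^p+tXY^{p-1}+cY^p)+f^\sigma Y^p=\varepsilon^pX^p+t\varepsilon XY^{p-1}+(f^p+tf)Y^p.$$
The coefficient of $XY^{p-1}$ gives $\varepsilon^\sigma=\varepsilon$, so $\varepsilon=1$. The coefficient of $Y^p$ then gives $c=L(f)$.
\end{proof}

\subsection{Formality is not a local property}
We can now prove Theorem \ref{Dthm} in a more precise form.

\begin{thm}
Let $p$ be a prime, let $c$ be as in Lemma \ref{difference}, and let $A=A(c)$. Then $H^*A$ is graded-commutative, and it is finite and free over $\Fp[t]$. All localisations $A_\p$ are formal, and $A$ is $A_n$-formal over $\Fp$ for every finite $n$. But $A$ is not formal over $\Fp$.
\end{thm}
\begin{proof}
The localisations are formal by Lemma \ref{sufficient}, and $A$ is not formal by Lemma \ref{necessary}. The enveloping algebra of $H^*A$ is Noetherian, so Theorem \ref{formalLG} gives $A_n$-formality for finite $n$.
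\end{proof}

\begin{Rem}
Lemma \ref{difference} uses infinitely many maximal ideals. We have not treated the question whether formality in positive characteristic is local when $H^0A$ is semilocal.
\end{Rem}

\end{document}
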